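\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\title[CM curves with a prescribed image]{Models of CM elliptic curves with a prescribed Galois image over an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

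\begin{abstract}
Let $\OO$ be any imaginary quadratic order and let $F$ be any number field containing $j(\OO)$. We determine the $\ell$-adic and adelic Galois images of the elliptic curves over $F$ with this $j$-invariant, and we give a closed formula for the twists that realize each image. For fixed $F$, $j$ and $\ell$ there are at most $21$ images up to conjugation, and this bound is optimal. We also decide when two curves over $\Q$ with $j=0$, or with $j=1728$, have conjugate adelic images.
\end{abstract}

\maketitle

\section{Introduction}

Given a number field $F$ and a subgroup $H$ of $\GL(2,\widehat\Z)$, Mazur's ``Program B'' \cite{Mazur} asks for all elliptic curves $E/F$ whose Galois representation $\rho_E$ takes values in $H$. We treat this problem for curves with complex multiplication (CM) by an order $\OO$ of an imaginary quadratic field $K$.

Most of what is known concerns the minimal field of definition $F=\Q(j(E))$. For this field, Lozano-Robledo \cite{LR} listed the candidates for the $\ell$-adic image, and Rouse, Sutherland and Zureick-Brown \cite[\S12]{RSZB} showed how to compute the image of a given curve. Gonz\'alez-Jim\'enez, Lozano-Robledo and York \cite{GLY} solved the inverse problem when $\OO$ has class number $1$ or $2$: they found which $\ell$-adic images occur and which twists realize them. Recently, Lozano-Robledo and York \cite{LY} gave an algorithm for the adelic image when $F=\Q$ and $j\ne0,1728$, and deferred the other $j$-invariants to later work. Over larger fields there are bounds for the index of the image \cite{BC,Lombardo}, an exact formula for this index \cite{CP2}, and formulas for the Hecke character of a given curve \cite{RS}. We know of no classification of the images and their models over such fields.

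Here we remove the restrictions on the class number and on the base field from the classification in \cite{GLY}. Let $\OO$ be any order, of discriminant $D$, let $\mu=\OO^\times$, and let $F$ be any number field containing $j=j(\OO)$. By class field theory, $F\cap\Kab$ corresponds to an open subgroup $M$ of the ($\ell$-adic or adelic) normalizer of the Cartan subgroup attached to $\OO$; see Section~\ref{sec-prelim}. Our results are the following.
\begin{enumerate}
\item A closed group $G$ is the $\ell$-adic image of a curve over $F$ with invariant $j$ if and only if $\mu G=M$. The same holds for adelic images, except that for $F=\Q$ or $K$ one must also have $G\cap\mu=1$ (Theorem~\ref{thm-main}).
\item Fix any model $E/F$. For each such $G$ we give an explicit $t_G\in F^\times$, a power of a finite sum of values of a derivative of $\wp$ at torsion points. The twist $E^t$ has image inside $G$ if and only if $t\in t_G(F^\times)^{[M:G]}$ (Theorem~\ref{thm-main}). This answers Program B for CM curves over every number field (Corollary~\ref{cor-B}).
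\item For fixed $F$, $j$ and $\ell$, there are at most $21$ images up to conjugation in $\GL(2,\Z_\ell)$. Table~\ref{tab-bounds} gives the optimal bound for $j=0$, for $j=1728$, and for the other $j$ (Theorem~\ref{thm-bounds}).
\item For $D<-4$ we count the twists with $\ell$-adic image smaller than $M$ (Theorem~\ref{thm-count}). If $K\not\subseteq F$, such twists exist for at most $1+v_2([F:\Q])$ primes $\ell$, and this is optimal (Corollary~\ref{cor-primes}). Table~\ref{tab-quad} treats the orders of class number $1$ over all quadratic fields.
\item For $F=\Q$ and $j=0$ or $1728$, we write down the adelic image of every twist and find all twists with a conjugate image (Theorem~\ref{thm-Q}).
\end{enumerate}
The proofs use no machine computation. Unlike \cite{GLY}, we do not try to minimize the conductor of our models.

The relation between twists and subgroups not containing $-1$ is well known \cite{Sutherland,Zywina1}, and Zywina \cite{Zywina2} uses modular forms of odd weight to single out such twists. Our formula for $t_G$ adapts this idea to CM points, where non-vanishing can be proved uniformly, and it also covers quartic and sextic twists. Sutherland \cite{Sutherland} showed that the quadratic twists of a curve have at most three mod-$\ell$ images, so the entry $3$ in Table~\ref{tab-bounds} is essentially his. Twists with maximal adelic image over the ring class field were constructed in \cite{CP1}.

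Three examples illustrate the results.

\begin{example}
The order of discriminant $-283$ has class number $3$, and is the example given in \cite[Remark 4.3]{GLY} of the limits of the method used there. Let $E:y^2=f(x)$ be a model over any $F\ni j$. By Theorem~\ref{thm-count}, some point of order $283$ has an abscissa $x_0$ of odd degree over $F$. The curves whose $283$-adic image is smaller than $M$ are the twists of $E$ by $t=N_{F(x_0)/F}(f(x_0))$ and by $-283t$. If $[F:\Q]$ is odd, then for every other prime $\ell$ all twists have the same $\ell$-adic image.
\end{example}

\begin{example}
Let $D=-8$ and $E:y^2=x^3-30x+56$. Over $\Q$, all twists of $E$ have the same $3$-adic image. The $3$-division polynomial is $3(x^2+4x-50)(x^2-4x+6)$. By Table~\ref{tab-quad} and Lemma~\ref{lem-odd}, twists with $3$-adic image smaller than $M$ exist over exactly two quadratic fields. They are the twists by $-6\pm3\sqrt6$ over $\Q(\sqrt6)$ and by $-2\pm5\sqrt{-2}$ over $\Q(\sqrt{-2})$.
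\end{example}

\begin{example}
Let $j=1728$. Over $\Q$ there are $13$ possible $2$-adic images \cite{GLY}. There are never more than $19$ if $i\notin F$, and there are $21$ for suitable $F\ni i$. Over $\Q$, the curves $y^2=x^3-3x$ and $y^2=x^3-27x$ have conjugate adelic images, and no third CM curve over $\Q$ with $j=1728$ shares this image.
\end{example}

\subsection{Structure of the article}
Section~\ref{sec-prelim} fixes notation and recalls the main theorem of complex multiplication. The general classification is proved in Section~\ref{sec-main}. Section~\ref{sec-ladic} works it out for $\ell$-adic images, and Section~\ref{sec-Q} for adelic images over $\Q$ with $j=0,1728$. The tables are in Section~\ref{sec-tables}.

\section{Preliminaries}\label{sec-prelim}

Let $\OO\subset K\subset\C$ be an order of discriminant $D$ and class number $h$. Put $\mu=\OO^\times$ and $w=|\mu|\in\{2,4,6\}$, and write $\mu_n$ for the subgroup of order $n$. Let $j=j(\C/\OO)$, which is real of degree $h$. Let $F\subset\C$ be a number field containing $j$, with absolute Galois group $\Gamma_F$. All $j$-invariants with CM by $\OO$ are conjugate to $j$, so every CM curve over a number field fits this setting after a choice of embedding.

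Throughout, $S$ is either a non-empty finite set of primes or the set of all primes. Put $\Z_S=\prod_{\ell\in S}\Z_\ell$, let $c$ be complex conjugation on $\OO\otimes\Z_S$, and set
\[
\cC_S=(\OO\otimes\Z_S)^\times,\qquad \cN_S=\cC_S\rtimes\langle c\rangle\subset\operatorname{Aut}_{\Z_S}(\OO\otimes\Z_S)\cong\GL(2,\Z_S).
\]
These are the Cartan subgroup and its ``normalizer'' from \cite{LR,GLY}. We use the subscript $\ell$ when $S=\{\ell\}$, and no subscript in the adelic case.

Fix a curve $E:y^2=f(x)=x^3+a_4x+a_6$ over $F$ with $j(E)=j$. Its period lattice is $\Omega\OO$ for some $\Omega\in\C^\times$. If $\wp$ is the Weierstrass function of this lattice, then $P(z)=(\wp(\Omega z),\wp'(\Omega z)/2)$ identifies $\C/\OO$ with $E(\C)$. Define $\rho_E$ by
\[
\sigma P(z)=P(\rho_E(\sigma)z)\qquad(\sigma\in\Gamma_F,\ z\in K/\OO),
\]
and let $\rho_{E,S}$ be its $S$-adic part.

\subsection{Twists}
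For $t\in F^\times$ and $\tau^w=t$, let $E^t:y^2=x^3+a_4\tau^4x+a_6\tau^6$. The curves $E^t$ with $t\in F^\times/(F^\times)^w$ represent the $F$-isomorphism classes with invariant $j$ \cite[X.5.4]{Silverman}. Let $\rho_\tau$ be the representation of $E^t$ defined by the period $\Omega/\tau$, and let $\kappa_\tau(\sigma)=\sigma(\tau)/\tau\in\mu$.

\begin{lemma}\label{lem-twist}
We have $\rho_\tau(\sigma)=\kappa_\tau(\sigma)^{-1}\rho_E(\sigma)$ for all $\sigma\in\Gamma_F$.
\end{lemma}

\begin{proof}
If $P(z)=(x,y)$, then the point of $E^t$ with parameter $z$ is $(\tau^2x,\tau^3y)$, and $P(\zeta^{-1}z)=(\zeta^2x,\zeta^3y)$ for $\zeta\in\mu$. Apply $\sigma$ to the first of these points.
\end{proof}

\subsection{Complex multiplication}
Let $[\,\cdot\,,K]$ be the Artin map, and put $\sigma_u=[u^{-1},K]$ for $u\in\cC$. By class field theory, $u\mapsto\sigma_u$ induces an isomorphism $\cC/\mu\cong\Gal(\Kab/K(j))$.

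\begin{theorem}\label{thm-cm}
There is an isomorphism $r\colon\Gal(\Kab/\Q(j))\to\cN/\mu$, with $r(\sigma_u)=u\mu$, such that for all $F$ and $E$ as above
\[
\rho_E(\sigma)\in\cN\quad\text{and}\quad\rho_E(\sigma)\mu=r(\sigma|_{\Kab})\qquad(\sigma\in\Gamma_F).
\]
If $F$ is real, then complex conjugation acts as $(\overline\Omega/\Omega)c$.
\end{theorem}

On $\Gamma_{FK}$ this is the main theorem of complex multiplication \cite[Theorem 5.4]{Shimura}; see \cite[\S3]{CP2} for the present form. The last assertion is clear from the series for $\wp$. Together they give the theorem for $F=\Q(j)$, and Lemma~\ref{lem-twist} gives it in general.

It follows that changing $\tau$ conjugates $\rho_\tau$ by an element of $\mu$. We say that $E^t$ \emph{has image $G$}, or \emph{has image inside $G$}, if this is true of $\rho_{\tau,S}$ for some choice of $\tau$.

The group
\[
M_S=\mu\cdot\rho_{E,S}(\Gamma_F)
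\]
is open in $\cN_S$ and does not depend on $E$, since $M/\mu=r(\Gal(\Kab/F\cap\Kab))$ and $M_S$ is the projection of $M$. Explicitly, $M\cap\cC=\cC\cap K^\times N_{FK/K}(\mathbb A_{FK}^\times)$. We have $M_S\subseteq\cC_S$ if and only if $K\subseteq F$, and $c\in M_S$ if $F$ is real.

Conversely, an open subgroup $M'\supseteq\mu$ of $\cN_S$ corresponds under $r$ to a subfield $F_{M'}$ of $\Kab$ of degree $h[\cN_S:M']$ over $\Q$. We have $M_S\subseteq M'$ if and only if $F\supseteq F_{M'}$, and $M_S=M'$ when $F=F_{M'}$.

\subsection{Conjugation}

\begin{lemma}\label{lem-conj}
If $\gamma\in\GL(2,\Z_S)$ conjugates an open subgroup of $\cN_S$ into $\cN_S$, then $\gamma\in\prod_{\ell\in S}\cN_\ell$.
\end{lemma}

\begin{proof}
For $\ell\in S$, the subgroup contains an open subgroup $V$ of $\cC_\ell$, and $\gamma_\ell V^2\gamma_\ell^{-1}\subseteq\cC_\ell$. As $V^2$ spans $K\otimes\Q_\ell$, the element $\gamma_\ell$ normalizes this algebra. Hence $\gamma_\ell$ or $\gamma_\ell c$ is $\OO$-linear, and so lies in $\cC_\ell$.
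\end{proof}

\section{Models with a prescribed image}\label{sec-main}

\begin{definition}
A closed subgroup $G\subseteq\cN_S$ is \emph{admissible} (for $F$) if $\mu G=M_S$. Its \emph{index} is $[M_S:G]$.
\end{definition}

For $k\ge3$ and $0\neq z\in K/\OO$, put
\[
e_k(z)=\Omega^{-k}\sum_{\alpha\in\OO}(z+\alpha)^{-k}=\frac{(-1)^k}{(k-1)!}\,\wp^{(k-2)}(\Omega z).
\]
Since $\wp''=6\wp^2+2a_4$, this is a polynomial in the coordinates of $P(z)$ with coefficients in $F$. Therefore
\begin{equation}\label{eq-ek}
\sigma(e_k(z))=e_k(\rho_E(\sigma)z),\qquad e_k(\zeta z)=\zeta^{-k}e_k(z)\qquad(\sigma\in\Gamma_F,\ \zeta\in\mu).
\end{equation}

Let $G$ be admissible of index $n$, and let $m=w/n$, so that $G\cap\mu=\mu_m$. Choose $N\ge2$, with all its prime factors in $S$, such that $G$ contains the kernel of $\cC_S\to(\OO/N\OO)^\times$. Let $G(N)\subseteq(\OO/N\OO)^\times\rtimes\langle c\rangle$ be the quotient of $G$ by this kernel. For $\theta\in K$, put $\theta^g=\theta$ if $g\in(\OO/N\OO)^\times$, and $\theta^g=\overline\theta$ otherwise. Define
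\begin{equation}\label{eq-T}
T_G=\sum_{g\in G(N)}\theta^g\,e_{12-m}\!\left(g\cdot\tfrac1N\right),\qquad t_G=T_G^{\,n}.
\end{equation}
Here $\theta=1$, unless this makes the sum vanish, in which case $\theta=\sqrt D$.

\begin{lemma}\label{lem-nonzero}
We have $T_G\ne0$.
\end{lemma}

\begin{proof}
Let $k=12-m\ge6$. Let $\Sigma_0$ be the sum of $e_k(g\cdot\frac1N)$ over $g\in G(N)\cap(\OO/N\OO)^\times$, and let $\Sigma_1$ be the sum over the remaining $g$. The two choices of $\theta$ give $\Sigma_0+\Sigma_1$ and $\sqrt D(\Sigma_0-\Sigma_1)$, so it suffices to show that $\Sigma_0\neq0$.

We have $\Sigma_0=(N/\Omega)^k\sum_{\alpha\in A}\alpha^{-k}$, where $A$ is the set of $\alpha\in\OO$ whose class modulo $N$ lies in $G(N)$. The units in $A$ form $\mu_m$, and they contribute $m$ because $m\mid k$. Every other orbit $\mu\alpha$ meets $A$ in at most $m$ elements. The orbits with $|\alpha|^2=a$ give distinct sublattices $\alpha\OO$ of index $a$ in $\OO$, and $\OO$ has $\sum_{b\mid a}b$ sublattices of index $a$. Hence
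\[
\Big|\sum_{\alpha\in A}\alpha^{-k}-m\Big|\le m\sum_{a\ge2}\sum_{b\mid a}\frac b{a^3}=m\big(\zeta_\Q(2)\zeta_\Q(3)-1\big)<m,
\]
because $\zeta_\Q(2)\zeta_\Q(3)=1.977\ldots$
\end{proof}

\begin{theorem}\label{thm-main}
Let $\OO$ be any imaginary quadratic order, let $F$ be any number field containing $j$, and let $S$ be finite or the set of all primes. The $S$-adic image of every twist $E^t$ is admissible. Conversely, let $G$ be admissible of index $n$.
\begin{enumerate}
\item We have $t_G\in F^\times$, and $E^t$ has image inside $G$ if and only if $t\in t_G(F^\times)^n$.
\item The curve $E^t$ has image $G$ if and only if $t\in t_G(F^\times)^n$ and $t\notin t_H(F^\times)^{[M_S:H]}$ for every admissible $H\subsetneq G$.
\item If $G\cap\mu=1$, then up to $F$-isomorphism $E^{t_G}$ is the only twist with image $G$, and it does have this image.
\item If $G\cap\mu\ne1$, then infinitely many non-isomorphic twists have image $G$, unless $S$ is the set of all primes and $F\subseteq K$. In that case none does.
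\end{enumerate}
\end{theorem}

\begin{proof}
The images are admissible by Lemma~\ref{lem-twist}. Put $m=w/n$, $k=12-m$ and $T=T_G$.

(1) Let $\sigma\in\Gamma_F$, and write $\rho_{E,S}(\sigma)=\zeta\gamma$ with $\zeta\in\mu$ and $\gamma\in G$. Then $\sigma$ fixes $K$ if and only if $\gamma\in\cC_S$, so $\sigma(\theta^g)=\theta^{\gamma g}$. By \eqref{eq-ek}, and since $w\mid12$,
\[
\sigma(T)=\sum_{g\in G(N)}\theta^{\gamma g}e_k\!\left(\zeta\gamma g\cdot\tfrac1N\right)=\zeta^{-k}T=\zeta^mT .
\]
As $mn=w$ and $T\ne0$, we get $t_G\in F^\times$. By Lemma~\ref{lem-twist}, $\rho_{\tau,S}(\sigma)=\kappa_\tau(\sigma)^{-1}\zeta\gamma$. This lies in $G$ if and only if $\kappa_\tau(\sigma)^m=\zeta^m$, that is, if and only if $\sigma$ fixes $\tau^m/T$. So $\rho_{\tau,S}$ takes values in $G$ exactly when $\tau^m/T\in F$. As $\tau$ runs over the $w$th roots of $t$, its $m$th power runs over all $n$th roots of $t$. This proves (1).

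Part (2) follows from (1), since every image is admissible. For (3), note that $G$ has no proper admissible subgroup when $m=1$, and that $n=w$ in this case.

(4) Suppose first that $S$ is the set of all primes and $F\subseteq K$. The restriction of $\rho_\tau$ to $\Gamma_K$ is abelian, so it factors through $\Gal(\Kab/K)$. If $\rho_\tau(\sigma)\in\mu$, then $\sigma$ fixes $\Kab$ by Theorem~\ref{thm-cm}, and so $\rho_\tau(\sigma)=1$. Thus no image meets $\mu$ non-trivially.

In the other cases, put $L=FK$, and let $\rho'$ be the $S$-adic representation of $E'=E^{t_G}$, normalized to take values in $G$. Choose a prime $p\nmid w$ that splits completely in $L$, such that $E'$ has good reduction above $p$, and such that $p\notin S$ if $S$ is finite. Let $\mathfrak P\mid p$ be a prime of $L$, and let $\mathfrak p=\mathfrak P\cap F$. Choose $s\in F^\times$ with valuation $1$ at $\mathfrak p$ and $0$ at the other primes of $F$ above $p$. Let $\kappa\colon\Gamma_F\to\mu_m$ be the Kummer cocycle of $\sqrt[m]s$. The twist by $t=t_Gs^n$ has representation $\kappa^{-1}\rho'$. Its image is admissible and contained in $G$, so it equals $G$ as soon as it contains $\mu_m$.

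The character $\kappa|_{\Gamma_L}$ maps the inertia group at $\mathfrak P$ onto $\mu_m$. If $S$ is finite, then $\rho'$ is trivial on this inertia group, so the image contains $\mu_m$.

If $S$ is the set of all primes, then $L\ne K$, so there is a prime $\mathfrak P'\ne\mathfrak P$ of $L$ with $\mathfrak P'\cap K=\mathfrak P\cap K$. A prime of $L$ above $p$ is determined by its restrictions to $F$ and $K$, because $p$ splits completely. Hence $\mathfrak P'\nmid\mathfrak p$, and $\kappa$ is unramified at $\mathfrak P'$. For $u\in\Z_p^\times$, let $\sigma\in\Gamma_L^{\mathrm{ab}}$ be the Artin symbol of the id\`ele with component $u$ at $\mathfrak P$, component $u^{-1}$ at $\mathfrak P'$, and $1$ elsewhere. This id\`ele has norm $1$ to $K$, so $\sigma$ fixes $\Kab$ and $\rho'(\sigma)\in\mu$. By good reduction, $\rho'(\sigma)$ has trivial component at every $\ell\ne p$, so $\rho'(\sigma)=1$. On the other hand, $\kappa(\sigma)$ runs over $\mu_m$ as $u$ varies. Again the image contains $\mu_m$.

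Finally, $v_{\mathfrak p}(s^n)=n\not\equiv0\bmod w$, so varying $p$ gives infinitely many classes $t$.
\end{proof}

A number field contains only finitely many CM $j$-invariants. Thus the next corollary lists all CM curves over $F$ with image in a given open group.

\begin{corollary}\label{cor-B}
Let $H\subseteq\GL(2,\Z_S)$ be an open subgroup. The image of $E^t$ is conjugate to a subgroup of $H$ if and only if $t\in t_G(F^\times)^{[M_S:G]}$ for one of the finitely many admissible groups of the form $G=M_S\cap\gamma H\gamma^{-1}$, with $\gamma\in\GL(2,\Z_S)$.
\end{corollary}

\begin{proof}
If $\gamma H\gamma^{-1}$ contains an image, then $M_S\cap\gamma H\gamma^{-1}$ is admissible. Now apply Theorem~\ref{thm-main}(1).
\end{proof}

\begin{corollary}
An open subgroup $G\subseteq\cN_\ell$ is the $\ell$-adic image of a curve with invariant $j$ over some number field of degree $\delta$ if and only if $h\,[\cN_\ell:\mu G]$ divides $\delta$.
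\end{corollary}

\begin{proof}
Any such field contains $F_0=F_{\mu G}$, which has degree $h[\cN_\ell:\mu G]$. Conversely, let $e\ge1$, let $E_0$ be a model over $F_0$, and let $p$ be a prime unramified in $F_0(E_0[\ell^\infty])$. The field $F=F_0(\sqrt[e]p)$ has degree $e$ over $F_0$ and is linearly disjoint from $F_0(E_0[\ell^\infty])$. So $G$ is admissible for $F$, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{remark}
For finite $S$, the classification is a finite computation. Every admissible group contains the open subgroup $\cC_S^{\,w[F:\Q]/h}$. This gives one modulus $N$ that works for all of them, and $M_S$ can be read off from the Galois action on $E[N]$. The images modulo any integer are obtained by taking $S$ to be its set of prime factors.
\end{remark}

\section{The $\ell$-adic images}\label{sec-ladic}

In this section $S=\{\ell\}$, and we write $\cC$, $\cN$, $M$ for the $\ell$-adic groups. Put $B=M\cap\cC$. Let $\varepsilon$ be the quadratic character of $K$, let $\cyc$ be the $\ell$-adic cyclotomic character, and let $\omega=\cyc\bmod\ell$.

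\subsection{Admissible groups and characters}
If $K\subseteq F$, put $U=1$. Otherwise put $U=(\varepsilon\cdot\cyc)(\Gamma_F)\subseteq\Z_\ell^\times$. We have $\det\rho_{E,\ell}=\cyc$ and $\det\mu=1$. Also, each $g\in\cN\setminus\cC$ satisfies $g^2=-\det g$ and $gbg^{-1}=\bar b$ for $b\in\cC$. Hence, if $K\not\subseteq F$ and $G$ is admissible (for instance $G=M$), then
\begin{equation}\label{eq-U}
U=\{b\bar b:b\in G\cap\cC\}\cup\{g^2:g\in G\setminus\cC\}\subseteq G.
\end{equation}
For $n\mid w$, let $X_n$ be the set of continuous characters $\chi\colon B/U\to\mu_n$ with $\chi(\zeta)=\zeta^{w/n}$ for all $\zeta\in\mu$. Put $W=B\cap\{u/\bar u:u\in\cC\}$.

\begin{proposition}\label{prop-char}
Let $n\mid w$. Conjugation refers to $\GL(2,\Z_\ell)$.
\begin{enumerate}
\item $X_n\ne\emptyset$ if and only if $\mu\cap B^nU=\mu^n$. In that case $|X_n|=[B:\mu B^nU]$.
\item If $K\subseteq F$, the admissible groups of index $n$ are the $|X_n|$ groups $\ker\chi$ with $\chi\in X_n$. Two distinct ones are conjugate if and only if $c$ exchanges them.
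\item If $K\not\subseteq F$, the admissible groups of index $n$ are the groups $\ker\chi\cup g\ker\chi$ with $\chi\in X_n$ and $g\in M\setminus B$. Each $\chi$ gives $n$ groups, forming $[\mu_n:\chi(W)]\le2$ conjugacy classes. Different $\chi$ give non-conjugate groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because a $\mu_n$-valued character of a subgroup of the finite $\Z/n\Z$-module $B/B^nU$ extends to the whole module.

If $G$ is admissible of index $n$, then $B=\mu(G\cap\cC)$. The rule $\chi(\zeta\gamma)=\zeta^{w/n}$, for $\zeta\in\mu$ and $\gamma\in G\cap\cC$, defines a character with kernel $G\cap\cC$, and $\chi\in X_n$ by \eqref{eq-U}. Each $\chi\in X_n$ is determined by its kernel. Together with Lemma~\ref{lem-conj}, this gives (2).

In case (3), let $\chi\in X_n$ and $g\in M\setminus B$. By \eqref{eq-U} for $M$, the group $\ker\chi$ is stable under $b\mapsto\bar b$ and contains $g^2$. So $G=\ker\chi\cup g\ker\chi$ is an admissible group, and there are $n$ choices for the coset. Since $\cN=\cC G$, Lemma~\ref{lem-conj} shows that only conjugation by $u\in\cC$ matters. It fixes $\ker\chi$ and replaces $g$ by $(u/\bar u)g$, which lies in $M$ exactly when $u/\bar u\in W$. So there are $[\mu_n:\chi(W)]$ classes. This number is at most $2$ because $W\supseteq\mu^2$.
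\end{proof}

For $w=2$ or $6$, part (1) says that $X_2\neq\emptyset$ if and only if $-1\notin B^2U$.

\begin{lemma}\label{lem-sq}
\begin{enumerate}
\item Let $K\not\subseteq F$. Then $-1\in B^2U$ if and only if $-1\in U$ or $B$ contains an element of trace $0$.
\item Let $\ell$ be odd and $-1\notin B^2U$. If $K\not\subseteq F$ or $\left(\frac D\ell\right)\ne1$, then the Sylow $2$-subgroup of $B$ is $\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $-1=b^2u$ with $b\in B$ and $u\in U$. Then $\operatorname{tr}(b)\,b=b^2+b\bar b$ is a scalar, so $\operatorname{tr}b=0$ or $b$ is a scalar. In the second case $b^2=b\bar b\in U$, so $-1\in U$. Conversely, if $\operatorname{tr}b=0$, then $-1=b^2/(b\bar b)\in B^2U$.

(2) As $-1\notin B^2$, it suffices to show that the Sylow $2$-subgroup $B_2$ of $B$ is cyclic. If $\left(\frac D\ell\right)\ne1$, this is already true of $\cC$. Otherwise $\cC\cong\Z_\ell^\times\times\Z_\ell^\times$ and $K\not\subseteq F$. Since $-1\notin U$, the group $U$ has no $2$-torsion. So $B_2$ consists of elements $(a,a^{-1})$ of norm $1$, and is cyclic.
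\end{proof}

\subsection{The case of $D<-4$}
Here $w=2$. Call a twist \emph{exceptional} if its $\ell$-adic image is not $M$, and let $\nu$ be the number of exceptional twists up to $F$-isomorphism. By Theorem~\ref{thm-main}, these are the curves $E^{t_G}$ with $G$ admissible of index $2$. Hence $\nu=|X_2|$ if $K\subseteq F$, and $\nu=2|X_2|$ otherwise.

\begin{lemma}\label{lem-odd}
Let $\ell$ be odd, and let $x_0$ be the abscissa of a point of order $\ell$. If $[F(x_0):F]$ is odd, then the twist by $t=N_{F(x_0)/F}(f(x_0))$ is exceptional.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_a$ be points whose abscissas are the $a$ conjugates of $x_0$, and let $\tau=\prod y(P_i)$, so that $\tau^2=t\neq0$. The group $M$ acts on the points $\pm P_i$ by signed permutations. The product of the signs is a character $\eta$ of $M$, with $\eta(-1)=(-1)^a=-1$ and $\kappa_\tau=\eta\circ\rho_{E,\ell}$. By Lemma~\ref{lem-twist}, $\rho_{\tau,\ell}$ takes values in $\ker\eta$.
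\end{proof}

\begin{theorem}\label{thm-count}
Let $D<-4$, and let $F$ be any number field containing $j$.
\begin{enumerate}
\item Let $\ell$ be odd, and suppose that $K\not\subseteq F$ or $\left(\frac D\ell\right)\ne1$. Then $\nu\ne0$ if and only if some point of order $\ell$ has an abscissa $x_0$ of odd degree over $F$. When $\ell\mid D$, this holds if and only if $\varepsilon\omega$ has odd order on $\Gamma_F$. The exceptional twists are then $E^t$ and $E^{Dt}$, where $t=N_{F(x_0)/F}(f(x_0))$. They are isomorphic exactly when $K\subseteq F$.
\item Let $\ell$ be odd, $K\subseteq F$, and $\ell\OO=\mathfrak l\bar{\mathfrak l}$ with $\mathfrak l\ne\bar{\mathfrak l}$. Let $\Sigma$ be the Sylow $2$-subgroup of $\Gal(F(x(E[\ell]))/F)$. Let $2^a$ and $2^b$ be the $2$-parts of the degrees of $F(x(E[\mathfrak l]))$ and $F(x(E[\bar{\mathfrak l}]))$ over $F$. Then $\nu=0$ if $\Sigma$ is not cyclic or $a=b>0$. Otherwise $\nu=\min(2,|\Sigma|)$.
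\item Let $\ell=2$ and $K\subseteq F$. Then $\nu=0$ if $B$ has an element of order $4$, $\nu=8$ if $B$ has an involution other than $-1$, and $\nu=4$ otherwise.
\item Let $\ell=2$ and $K\not\subseteq F$. Then $\nu=0$ if $-1\in U$ or $B$ has an element of trace $0$. Otherwise $\nu=8$ if $U\subseteq B^2$, and $\nu=4$ if not.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $\nu\ne0$. By Lemma~\ref{lem-sq}(2) we have $|X_2|=1$, and a Sylow $2$-subgroup of $M$ is $\{\pm1\}$ or $\{\pm1,\pm g\}$ with $g\notin B$. In the second case $g^2\in U$ has $2$-power order, so $g^2=1$ and $g$ has an eigenvector in $E[\ell]$. In both cases the Sylow subgroup stabilizes a pair $\{\pm P\}$ of points of order $\ell$, so $x(P)$ has odd degree. The converse is Lemma~\ref{lem-odd}. Twisting by $D$ does not change the representation on $\Gamma_{FK}$, so $E^{Dt}$ is exceptional along with $E^t$. As $|X_2|=1$, there are no others.

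Now let $\ell\mid D$. Then $\cC$ has no element of trace $0$, and its Sylow $2$-subgroup consists of scalars. If $K\not\subseteq F$, Lemma~\ref{lem-sq}(1) shows that $\nu\ne0$ if and only if $-1\notin U$, that is, if and only if $\varepsilon\omega$ has odd order. If $K\subseteq F$, then $-1\notin B^2$ if and only if $\det B$ has no $2$-torsion, which is the same condition.

(2) The Sylow $2$-subgroup $B_2$ of $B$ embeds in $\mathbb F_\ell^\times\times\mathbb F_\ell^\times$, and $\Sigma=B_2/\{\pm1\}$. If $-1\notin B_2^2$, then $\{\pm1\}$ is a direct factor of $B_2$, so $\Sigma$ is cyclic. If $\Sigma$ is generated by the class of $(x,y)$, then $B_2^2$ is generated by $(x^2,y^2)$, whose components have orders $2^a$ and $2^b$. So $-1\in B_2^2$ if and only if $a=b>0$. When $-1\notin B_2^2$, we have $|X_2|=[\Sigma:\Sigma^2]$.

(3) We have $B\cong B_{\mathrm{tors}}\times\Z_2^2$, and the $2$-primary part of $B_{\mathrm{tors}}$ is $\Z/4\Z$, $(\Z/2\Z)^2$ or $\{\pm1\}$. Apply Proposition~\ref{prop-char}(1).

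(4) The first assertion is Lemma~\ref{lem-sq}(1). Suppose that $-1\notin B^2U$. Elements of order $4$, and involutions other than $-1$, have trace $0$, so $[B:B^2]=8$. The group $U$ is torsion-free, hence procyclic. Thus $|X_2|=\frac12[B:B^2U]$ equals $4$ if $U\subseteq B^2$, and $2$ otherwise.
\end{proof}

\begin{corollary}\label{cor-primes}
Let $D<-4$. If $K\not\subseteq F$, then exceptional twists exist for at most $1+v_2([F:\Q])$ primes $\ell$. For every value of $v_2([F:\Q])$, this bound is attained. If $K\subseteq F$, then apart from finitely many primes, they exist exactly for the $\ell\equiv3\bmod4$ that split in $K$.
\end{corollary}

\begin{proof}
Let $K\not\subseteq F$, and suppose that $\nu\ne0$ at $\ell$, so that $-1\notin U$. If $\ell$ is odd, then $U$ consists of squares. This means that $\sqrt\ell\in F$ if $\ell\equiv1\bmod4$, and $\sqrt{-\ell D}\in F$ if $\ell\equiv3\bmod4$. If $\ell=2$, then $U$ is procyclic, so it is killed by one of the three quadratic characters modulo $8$. This means that $F$ contains $\sqrt2$, $\sqrt{-2D}$ or $\sqrt{-D}$.

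Let $V\subset\Q^\times/(\Q^\times)^2$ consist of the classes that become squares in $F$, so that $|V|$ divides $[F:\Q]$. Suppose that $\nu\ne0$ for $q$ primes. Then either $\langle V,-D\rangle$ contains all $q$ of them, or $-D\in V$ and $V$ contains the $q-1$ odd ones. In both cases $|V|\ge2^{q-1}$.

For sharpness, take $D=-7$ and $F=\Q(\sqrt{7\ell_1},\dots,\sqrt{7\ell_{q-1}})$, where the $\ell_i\equiv3\bmod4$ are distinct primes that split in $K$. For $\ell=7$ and for $\ell=\ell_i$, the group $U$ consists of squares, so $-1\notin U$. An element $x\sqrt{-7}$ of trace $0$ has norm $7x^2$, which is not the square of a unit, so it is not in $B$. Hence $\nu\ne0$ at these $q$ primes.

If $K\subseteq F$, then $M=\cC$ for almost all $\ell$, because the adelic group is open. For $\ell\nmid2D$, we have $-1\notin\cC^2$ exactly when $\ell\equiv3\bmod4$ and $\ell$ splits.
\end{proof}

Together with the tables of \cite{GLY} for $h=2$, the next result covers all quadratic fields when $D<-4$.

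\begin{proposition}
If $h=1$, $D<-4$ and $[F:\Q]=2$, then $\nu$ is given by Table~\ref{tab-quad}.
\end{proposition}

\begin{proof}
If $F=K$, then $B=\cC$, and the values follow from Theorem~\ref{thm-count}. Let $F\ne K$. If $\ell\mid D$ is odd, then $K=\Q(\sqrt{-\ell})$ with $\ell\equiv3\bmod4$, so $\varepsilon\omega$ has odd order and $\nu=2$.

In the situation of Theorem~\ref{thm-count}(4), $\nu=8$ forces $U\subseteq1+8\Z_2$, since a square root in $B$ of a scalar is then a scalar. So $\nu=8$ forces $F=\Q(\sqrt2)$. Let $\ell=2$ and $D=-8$ or $-16$. Then $U$ lies in the closure of $\langle3\rangle$ or $\langle5\rangle$ respectively, and $\cC$ has no element of trace $0$, so $\nu\ge4$. For $F=\Q(\sqrt2)$ we have $U\subseteq1+8\Z_2$ and $B\supseteq\Z_2^\times$, so $\nu=8$.

In the remaining cases $\varepsilon\cdot\cyc$ maps $\Gamma_\Q$ onto $\Z_\ell^\times$. Hence $-1\notin U$ if and only if $U$ is the kernel of an odd quadratic character. This happens exactly when $\ell\equiv3\bmod4$ and $F=\Q(\sqrt{-\ell D})$, or $\ell=2$ and $F=\Q(\sqrt{-D})$ or $\Q(\sqrt{-2D})$. Since $[\cN:M]\le2$, we then have $B=\{u\in\cC:u\bar u\in U\}$. Let $D'$ be $D$ or $D/4$, whichever is odd, if $\ell=2$, and let $D'=D$ otherwise. The units of trace $0$ have norms $-D'x^2$, so $\nu\ne0$ if and only if $-D'\notin U$. This gives the remaining rows.
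\end{proof}

\subsection{The number of images}

\begin{theorem}\label{thm-bounds}
For every $\OO$, $F$ and $\ell$, the number of conjugacy classes in $\GL(2,\Z_\ell)$ of $\ell$-adic images of curves over $F$ with invariant $j$ is at most the bound in Table~\ref{tab-bounds}. Each bound in the table is attained.
\end{theorem}

\begin{proof}
Put $s_n=|X_n|$ if $K\subseteq F$, and $s_n=\sum_{\chi\in X_n}[\mu_n:\chi(W)]$ otherwise. By Proposition~\ref{prop-char}, the number of classes is at most $s=\sum_{n\mid w}s_n$, where $s_1=1$. For $w=6$, the bijection $\chi\mapsto(\chi^3,\chi^2)$ from $X_6$ to $X_2\times X_3$ and the inclusion $\chi(W)\supseteq\mu_3$ give
\[
s=(1+s_2)(1+|X_3|).
\]
For $D<-4$, the bounds follow from Theorem~\ref{thm-count}. Let $D=-3$ or $-4$.

\emph{The case $\ell\nmid w$.} If $n\mid w$, then $|B/B^n|\le n^2$, so $|X_n|\le n$. For $D=-3$, Lemma~\ref{lem-sq}(2) gives $|X_2|\le1$ when $K\not\subseteq F$. So $s_2\le2$ always, and $s\le12$. For $D=-4$ we have $i=(1+i)/(1-i)\in W$, so $s_n=|X_n|$ and $s\le7$.

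\emph{The case $\ell\mid w$.} Now $\cC=\mu\times\cC'$ with $\cC'\cong\Z_\ell^2$, so $B=\mu\times B'$ with $B'=B\cap\cC'\cong\Z_\ell^2$. Thus $|X_n|\le|\operatorname{Hom}(\Z_\ell^2,\mu_n)|$. If $K\subseteq F$, this gives $s\le10$, $20$ and $21$ for $(D,\ell)=(-3,2)$, $(-3,3)$ and $(-4,2)$.

Let $K\not\subseteq F$. For $(-3,2)$ we have $-1=\sqrt{-3}\big/\overline{\sqrt{-3}}\in W$, so again $s\le10$. In the other two cases take $\cC'$ to be the group of units congruent to $1$ modulo $3$, respectively $(1+i)^3$, and put $Z=B'\cap\Z_\ell^\times\cong\Z_\ell$. The map $b\mapsto b/\bar b$ embeds $B'/Z$ in $\cC'$, so $B'\cong Z\times\Z_\ell$. Moreover $U\supseteq Z^2$ by \eqref{eq-U}. For $(-3,3)$ we have $Z^2=Z$, so $|X_3|\le3$, $s_2\le2$ and $s\le12$.

For $(-4,2)$ we have $\varepsilon\equiv\cyc\bmod4$, so $U=Z$ or $U=Z^2$. If $U=Z$, then $|X_n|\le n$ and $s\le1+2(2+4)=13$. Let $U=Z^2$. Every norm $b\bar b$ lies in $Z^2$, so $B=ZB^1$, where $B^1$ is the group of elements of norm $1$ in $B$. The group $B^1$ is topologically generated by $\mu$ and one element $\gamma$. By Hilbert's Theorem 90 and the identity $(1+i)/(1-i)=i$, we may take $\gamma\in W$. A character $\chi\in X_n$ is determined by $\chi|_Z$, for which there are at most two choices, and by $\chi(\gamma)$. For $n=2$ or $4$, half of the elements of $\mu_n$ are generators. If $\chi(\gamma)$ is one of them, then $\chi$ contributes $1$ to $s_n$. Hence $s_n\le2(n/2+2\cdot n/2)=3n$, and $s\le19$.

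\emph{Sharpness.} Let $(D,\ell)$ be the pair in the third column of Table~\ref{tab-bounds}. The group $1+\ell^2(\OO\otimes\Z_\ell)$ is isomorphic to $\Z_\ell^2$, and $c$ does not act on it as a scalar. So it has an open subgroup $\Lambda$ that is not stable under $c$. Take $B=\cC_{\mathrm{tors}}\times\Lambda$ and $F=F_B$. Then $M=B$ and $cBc\ne B$, so no two distinct admissible groups are conjugate. In each case $\mu$ is a direct factor of $B$, and the quotient $B/\mu$ is listed in the table. The number of images is therefore $\sum_{n\mid w}|\operatorname{Hom}(B/\mu,\mu_n)|$, which equals the bound.
\end{proof}

\section{Adelic images over $\Q$ for $j=0$ and $1728$}\label{sec-Q}

We return to the adelic groups. For a non-zero integer $d$, let
\[
E_d:y^2=x^3-dx\quad(w=4),\qquad E_d:y^2=x^3+16d\quad(w=6),
\]
so that $E_d$ is the twist of $E_1$ by $d$. Let $\mathfrak f=(1+i)^3$ if $w=4$, and $\mathfrak f=(3)$ if $w=6$. For $u\in\cC$, let $[u]$ be the unique element of $\mu$ congruent to $u$ modulo $\mathfrak f$. Put $\left(\frac du\right)_w=\sigma_u(\sqrt[w]d)/\sqrt[w]d$. This is the usual power residue symbol $\left(\frac d\alpha\right)_w$ whenever $\alpha\in\OO$ is prime to $wd$ and close to $u$ at the primes dividing $wd$. Define
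\[
\chi_d(u)=[u]\left(\tfrac du\right)_w,\qquad
\eta_d=\begin{cases}i&\text{if }w=4\text{ and }d<0,\\-1&\text{if }w=6\text{ and }d>0,\\1&\text{otherwise.}\end{cases}
\]
Finally, put $a(d)=(d_0^2+2)/3$, where $d_0$ is the prime-to-$3$ part of $d$.

Part (1) below restates in group-theoretic terms the classical formulas for the Hecke characters of these curves \cite[Ch.~18]{IR}. Part (2) solves the inverse problem.

\begin{theorem}\label{thm-Q}
\begin{enumerate}
\item The adelic image of $E_d/\Q$ is $G_d=\langle\ker\chi_d,\ \eta_dc\rangle$.
\item The groups $G_d$ and $G_{d'}$ are conjugate in $\GL(2,\widehat\Z)$ if and only if the following conditions hold, where the signs are independent of each other.
\begin{enumerate}
\item For $j=1728$: $dd'>0$, $v_2(d')\equiv v_2(d)\bmod4$, and $v_p(d')\equiv\pm v_p(d)\bmod4$ for every odd $p$.
\item For $j=0$: $dd'$ is a square, $v_p(d')\equiv\pm v_p(d)\bmod3$ for every $p\ne3$, and $(a(d'),v_3(d'))\equiv\pm(a(d),v_3(d))\bmod3$.
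\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $E_1[\mathfrak f]\subseteq E_1(K)$. Indeed, for $w=4$ this $\OO$-module is generated by $(i,1-i)$, and for $w=6$ its non-zero points are $(0,\pm4)$ and $(-4\zeta,\pm4\sqrt{-3})$ with $\zeta\in\mu_3$. By Theorem~\ref{thm-cm}, $\rho_{E_1}(\sigma_u)=[u]^{-1}u$. By Lemma~\ref{lem-twist}, $\rho_{E_d}(\sigma_u)=\chi_d(u)^{-1}u$. Since $\chi_d$ is the identity on $\mu$, the image of $\Gamma_K$ is $\ker\chi_d$.

The lattice invariants $g_2(\Z[i])$ and $g_3(\Z[\zeta_3])$ are positive. So $\Omega^4$ has the sign of $d$ if $w=4$, and $\Omega^6$ has the sign of $-d$ if $w=6$. We may therefore choose $\Omega$ with $\overline\Omega/\Omega=\eta_d$, and Theorem~\ref{thm-cm} completes the proof of (1).

(2) Write $\chi_d=\prod_p\chi_{d,p}$, with $\chi_{d,p}$ a character of $\cC_p$. As $d$ is rational, $\chi_{d,p}(\bar u)=\chi_{d,p}(u)^{-1}$. We claim that $G_d$ and $G_{d'}$ are conjugate if and only if
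\begin{equation}\label{eq-crit}
dd'>0\quad\text{and}\quad\chi_{d',p}=\chi_{d,p}^{\pm1}\ \text{ for every }p.
\end{equation}

For a set $R$ of primes, let $c_R$ have component $c$ at the primes in $R$ and $1$ elsewhere. Let $\chi_d^R$ be obtained from $\chi_d$ by inverting the components in $R$. By Lemma~\ref{lem-conj}, a conjugating element has the form $uc_R$ with $u\in\cC$. It sends $\ker\chi_d$ to $\ker\chi_d^R$, so $\chi_{d'}=(\chi_d^R)^{\pm1}$. In particular, $\lambda=\chi_d^{w/2}=\chi_{d'}^{w/2}$ is one and the same quadratic character. Extend it to $\cN$ by $\lambda(c)=1$. This extension is invariant under conjugation by $uc_R$, and it equals $\eta_d^{w/2}$ on $G_d\setminus\cC$. Hence $\eta_d^{w/2}=\eta_{d'}^{w/2}$, that is, $dd'>0$.

Conversely, assume \eqref{eq-crit} and choose $R$ with $\chi_{d'}=\chi_d^R$. Then $c_R\eta_dc_R$ and $\eta_d=\eta_{d'}$ have the same value under $\chi_{d'}$, so $c_RG_dc_R=G_{d'}$. This proves the claim.

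To make \eqref{eq-crit} explicit, we use the following standard fact about Kummer characters. If $n\mid w$ and $p\nmid n$, then the $p$-component of $\left(\frac d\cdot\right)_n$ is $\psi_p^{v_p(d)}$, where $\psi_p$ has order $n$ and does not depend on $d$.

Let $w=4$ and $dd'>0$. For odd $p$, condition \eqref{eq-crit} reads $v_p(d')\equiv\pm v_p(d)\bmod4$. Assume this for all odd $p$. Then $d'/d=2^ke^2$ up to fourth powers, with $e$ an odd integer. For odd $p$, $-1$ is a norm from $\cC_p$, so $\chi_{d,p}(i)=\pm1$, and hence $\chi_{d,p}(i)=\chi_{d',p}(i)$. Since $\chi_d(i)=\chi_{d'}(i)=i$, we get $\chi_{d,2}(i)=\chi_{d',2}(i)=\pm i$. So at $p=2$ condition \eqref{eq-crit} reads $\chi_{d',2}=\chi_{d,2}$, which says that $K(\sqrt[4]{2^ke^2})/K$ is unramified above $2$. The extension $K(\sqrt e)/K$ is unramified above $2$, and $K$ has class number $1$. The condition is therefore $2^k\in(K^\times)^4$, that is, $4\mid k$. This proves (a).

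Let $w=6$ and $dd'>0$. Condition \eqref{eq-crit} splits into $\chi_{d'}^3=\chi_d^3$ and $\chi_{d',p}^2=\chi_{d,p}^{\pm2}$ for all $p$. The first part says that $dd'$ is a square in $K$, hence in $\Q$. For the second, note that $\chi_d^2(u)=[u]^2\left(\frac du\right)_3$. At $p\ne3$ the condition is $v_p(d')\equiv\pm v_p(d)\bmod3$. For $\alpha\in\OO$ prime to $3d$, cubic reciprocity \cite[Ch.~9]{IR} gives
\[
\left(\frac{d_0}\alpha\right)_3=\left(\frac{\alpha[\alpha]^{-1}}{d_0}\right)_3=\left(\frac\alpha{d_0}\right)_3\big([\alpha]^2\big)^{(d_0^2-1)/3}.
\]
Hence
\[
\chi_{d,3}^2(u)=\big([u]^2\big)^{a(d)}\left(\tfrac3u\right)_3^{v_3(d)}.
\]
The cubic characters $[\,\cdot\,]^2$ and $\left(\frac3\cdot\right)_3$ of $\cC_3$ are independent, since both are non-trivial and only the second is trivial on $\mu$. This proves (b).
\end{proof}

In particular, up to isomorphism exactly $2^q$ curves over $\Q$ with $j=1728$ have adelic image conjugate to that of $y^2=x^3-dx$, where $q$ is the number of odd primes $p$ with $v_p(d)$ odd.

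\section{Tables}\label{sec-tables}

Table~\ref{tab-bounds} gives the bounds of Theorem~\ref{thm-bounds}, together with the data used to show that they are attained. Table~\ref{tab-quad} gives the number $\nu$ of exceptional twists over a quadratic field $F$ when $h=1$ and $D<-4$. In all cases not listed there, $\nu=0$.

\begin{table}[ht]
\caption{The maximal number of $\ell$-adic images for fixed $F$ and $j$}\label{tab-bounds}
\begin{tabular}{|l|c|c|l|}
\hline
case & bound & attained for $(D,\ell)$ & $B/\mu$\\\hline
$D<-4$, $\ell$ odd & $3$ & $(-7,11)$ & $\Z/5\Z\times\Z/10\Z\times\Z_{11}^2$\\
$D<-4$, $\ell=2$ & $9$ & $(-7,2)$ & $\Z/2\Z\times\Z_2^2$\\\hline
$D=-4$, $\ell$ odd & $7$ & $(-4,5)$ & $\Z/4\Z\times\Z_5^2$\\
$D=-4$, $\ell=2$ & $21$ & $(-4,2)$ & $\Z_2^2$\\\hline
$D=-3$, $\ell\ge5$ & $12$ & $(-3,7)$ & $\Z/6\Z\times\Z_7^2$\\
$D=-3$, $\ell=3$ & $20$ & $(-3,3)$ & $\Z_3^2$\\
$D=-3$, $\ell=2$ & $10$ & $(-3,2)$ & $\Z_2^2$\\\hline
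\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Exceptional twists over quadratic fields ($h=1$, $D<-4$)}\label{tab-quad}
\begin{tabular}{|l|l|l|c|}
\hline
$\ell$ & $D$ & $F$ & $\nu$\\\hline
odd, $\ell\mid D$ & any & $K$ & $1$\\
odd, $\ell\mid D$ & any & $\ne K$ & $2$\\
$\ell\equiv3\bmod4$, $\left(\frac D\ell\right)=1$ & any & $K$ or $\Q(\sqrt{-\ell D})$ & $2$\\\hline
$2$ & $-7,-28$ & $K$ & $8$\\
$2$ & $\ne-7,-28$ & $K$ & $4$\\
$2$ & $-8,-16$ & $\Q(\sqrt2)$ & $8$\\
$2$ & $-8,-16$ & $\ne K,\ \Q(\sqrt2)$ & $4$\\
$2$ & $\ne-8,-16$ & $\Q(\sqrt{-D})$ & $4$\\
$2$ & $-7,-28$ & $\Q(\sqrt{14})$ & $4$\\\hline
\end{tabular}
\end{table}

\end{document}
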